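\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\rl}[3]{\dfrac{#2}{#3}\,{\scriptstyle #1}}
\newcommand{\seq}[2]{#1\longrightarrow #2}
\newcommand{\susp}[1]{\langle #1\rangle}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\imp}{{\supset}}
\newcommand{\ev}[1]{\llbracket #1\rrbracket}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Use}{\mathrm{Use}}

\title{Optimal focalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The focalization property says that a sequent with a derivation also has a
focused derivation. Simmons proved it for every polarization of propositional
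intuitionistic logic, with no bound on the derivation produced.

We determine the worst-case cost of focalization. Suppose no inversion phase has
more than $w$ branches, where $w\ge2$. Then a cut-free derivation with $n$
inferences has a $\beta\eta$-equal focused derivation with at most $w^{n-1}$
leaves, and this number is attained for all $n$ and $w$. A finer bound, also
attained, covers $w=1$. If subderivations may be shared, the same focused
derivation has size $2^k$ up to a polynomial factor, where $k$ counts only the
left disjunction inferences. The factor $2^k$ is necessary even for propositions
of bounded size and for every choice of polarities for the atoms. The upper
bounds all come from one structurally recursive translation, which uses neither
cut admissibility nor identity expansion.
\end{abstract}

\section{Introduction}

We work with the propositions
\[
P,Q ::= p \mid \bot \mid P_1\vee P_2 \mid \top \mid P_1\wedge P_2 \mid P_1\supset P_2
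\]
and the cut-free intuitionistic calculus $G_3$ of Figure~\ref{fig:g3}.
Hypotheses have names, so every left rule and every use of $\mathit{init}$
singles out a \emph{principal} hypothesis. Derivations are trees unless we say
otherwise. Rules without premises count as inferences, and we call them
\emph{leaves}.

\begin{figure}[ht]
\begin{gather*}
\rl{\mathit{init}}{}{\seq{\Gamma}{p}}\ (x{:}p)\qquad
\rl{\bot L}{}{\seq{\Gamma}{Q}}\ (x{:}\bot)\qquad
\rl{\top R}{}{\seq{\Gamma}{\top}}\\[4pt]
\rl{\vee R_i}{\seq{\Gamma}{P_i}}{\seq{\Gamma}{P_1\vee P_2}}\qquad
\rl{\vee L}{\seq{\Gamma,y{:}P_1}{Q}\quad\seq{\Gamma,y{:}P_2}{Q}}{\seq{\Gamma}{Q}}\ (x{:}P_1\vee P_2)\\[4pt]
\rl{\wedge R}{\seq{\Gamma}{P_1}\quad\seq{\Gamma}{P_2}}{\seq{\Gamma}{P_1\wedge P_2}}\qquad
\rl{\wedge L_i}{\seq{\Gamma,y{:}P_i}{Q}}{\seq{\Gamma}{Q}}\ (x{:}P_1\wedge P_2)\\[4pt]
\rl{\imp R}{\seq{\Gamma,y{:}P_1}{P_2}}{\seq{\Gamma}{P_1\supset P_2}}\qquad
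\rl{\imp L}{\seq{\Gamma}{P_1}\quad\seq{\Gamma,y{:}P_2}{Q}}{\seq{\Gamma}{Q}}\ (x{:}P_1\supset P_2)
\end{gather*}
\caption{The calculus $G_3$. The principal hypothesis, in parentheses, belongs to $\Gamma$.}
\label{fig:g3}
\end{figure}

A $G_3$ derivation can leave a proposition half decomposed and return to it
later. Focusing \cite{andreoli} removes this freedom. Invertible rules are
applied as soon as possible, and a proposition chosen for a non-invertible rule
is decomposed for as long as such rules apply. The \emph{focalization} property
says that no sequent is lost. Simmons \cite{simmons} proved that it holds however
the propositions are \emph{polarized}, that is, however the boundaries between
phases are marked.

Focusing leaves fewer derivations to search through, but it may discard the small
ones. There are two reasons. Consider first
\[
\seq{p\wedge(p\supset(q\wedge(q\supset r)))}{r}.
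\]
In $G_3$ we discharge the premise $p$ once and use the resulting conjunction
twice. If the atoms and conjunctions are negative, a focused derivation must go
back to the original hypothesis for each use, so it proves $p$ twice. Second, a
focused derivation must split a disjunctive hypothesis as soon as it appears, and
everything that follows is repeated in both cases.

In this article we determine how much these effects can cost together. Let $\D$
have $n$ inferences and $\ell$ leaves, let $k$ of its inferences be $\vee L$, and
fix any polarization. Let $w$ bound the number of branches of an inversion phase,
and let $e$ count the inferences of $\D$ that either are $\vee L$ or begin an
inversion phase. (Section~\ref{sec:erasure} gives exact definitions.) Our main
result, Theorem~\ref{thm:main}, produces one focused derivation that
\begin{enumerate}
\item is $\beta\eta$-equal to $\D$;
\item has $O(n)$ focusing phases on each branch, if runs of consecutive shifts
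  have bounded length;
\item has at most $2^{\ell-1}w^e$ leaves, hence at most $w^{n-1}$ when $w\ge2$; and
\item has size $2^k$ times a polynomial, once equal subderivations are shared.
\end{enumerate}
Both bounds in (3) are attained for all values of their parameters. The linear
growth in (2) and the factor $2^k$ in (4) are necessary. The lower bounds apply
to all focused derivations of the sequent, so preserving the proof costs nothing
in the worst case. The argument has three components.

\paragraph*{Focalization by evaluation}
We run the unfocused derivation as a program whose output is a focused
derivation. The technique comes from normalization by evaluation
\cite{danvy,filinski,abelsattler}. Because the input is cut-free, the evaluator
can work directly with pieces of focused syntax. Values are never reified at a
type, and this makes exact counting possible.

\paragraph*{Counting leaves}
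A half-decomposed hypothesis is represented by an unfinished focusing phase,
which is copied at each use. A direct induction overcounts these copies. We
prove a stronger inequality with a correction term for each hypothesis that is
used, and this gives the exact bound.

\paragraph*{Sharing}
The evaluator branches on every disjunction in an inversion phase, but its later
behavior depends only on the disjunctions that $\D$ inspects. It therefore has
only $2^k$ times polynomially many essentially different states.

\subsection{Outline}

Section~\ref{sec:logic} recalls polarized logic and defines the parameters.
Section~\ref{sec:eval} gives the translation and proves it correct.
Section~\ref{sec:size} bounds its depth and its number of leaves, and
Section~\ref{sec:sharing} bounds its size with sharing.
Section~\ref{sec:foc} assembles the focalization theorem, proves the lower
bounds, and extends the upper bounds to quantifiers.
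Section~\ref{sec:conclusion} compares our results with earlier work.

\section{Polarized logic}\label{sec:logic}

We use the polarized propositions and the focused calculus of \cite{simmons}:
\begin{align*}
A^+,B^+ &::= p^+\mid \dn A^-\mid\bot\mid A^+\vee B^+\mid\top^+\mid A^+\wedge^+B^+\\
A^-,B^- &::= p^-\mid \up A^+\mid A^+\supset B^-\mid\top^-\mid A^-\wedge^-B^-
\end{align*}
Each atom has one polarity. The connectives $\up$ and $\dn$ are the \emph{shifts}.

\subsection{Sequent calculus}

A context $\Gamma$ contains hypotheses $x{:}A^-$ and suspended atoms
$z{:}\susp{p^+}$. An inversion context $\Omega$ is a list of positive
propositions. A succedent $U$ is $A^+$, $A^-$ or $\susp{p^-}$, and it is
\emph{stable} if it is $A^+$ or $\susp{p^-}$. A \emph{stable sequent} has the form
$\Gamma;\cdot\vdash U$ with $U$ stable. Only atoms are suspended here, so all our
sequents are suspension-normal in the sense of \cite{simmons}. The rules are in
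Figure~\ref{fig:foc}.

\begin{figure}[ht]
\emph{Right focus}
\begin{gather*}
\rl{\mathit{id}^+}{}{\Gamma,\susp{p^+}\vdash[p^+]}\qquad
\rl{\dn_R}{\Gamma;\cdot\vdash A^-}{\Gamma\vdash[\dn A^-]}\qquad
\rl{\vee_{Ri}}{\Gamma\vdash[A_i^+]}{\Gamma\vdash[A_1^+\vee A_2^+]}\\[4pt]
\rl{\top^+_R}{}{\Gamma\vdash[\top^+]}\qquad
\rl{\wedge^+_R}{\Gamma\vdash[A^+]\quad\Gamma\vdash[B^+]}{\Gamma\vdash[A^+\wedge^+B^+]}
\end{gather*}
\emph{Inversion}
\begin{gather*}
\rl{\mathit{foc}_R}{\Gamma\vdash[A^+]}{\Gamma;\cdot\vdash A^+}\qquad
\rl{\mathit{foc}_L}{\Gamma,A^-;[A^-]\vdash U\quad U\text{ stable}}{\Gamma,A^-;\cdot\vdash U}\\[4pt]
\rl{\eta^+}{\Gamma,\susp{p^+};\Omega\vdash U}{\Gamma;p^+,\Omega\vdash U}\qquad
\rl{\dn_L}{\Gamma,A^-;\Omega\vdash U}{\Gamma;\dn A^-,\Omega\vdash U}\qquad
\rl{\bot_L}{}{\Gamma;\bot,\Omega\vdash U}\qquad
\rl{\top^+_L}{\Gamma;\Omega\vdash U}{\Gamma;\top^+,\Omega\vdash U}\\[4pt]
\rl{\vee_L}{\Gamma;A^+,\Omega\vdash U\quad\Gamma;B^+,\Omega\vdash U}{\Gamma;A^+\vee B^+,\Omega\vdash U}\qquad
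\rl{\wedge^+_L}{\Gamma;A^+,B^+,\Omega\vdash U}{\Gamma;A^+\wedge^+B^+,\Omega\vdash U}\\[4pt]
\rl{\eta^-}{\Gamma;\cdot\vdash\susp{p^-}}{\Gamma;\cdot\vdash p^-}\qquad
\rl{\up_R}{\Gamma;\cdot\vdash A^+}{\Gamma;\cdot\vdash\up A^+}\qquad
\rl{\imp_R}{\Gamma;A^+\vdash B^-}{\Gamma;\cdot\vdash A^+\supset B^-}\\[4pt]
\rl{\top^-_R}{}{\Gamma;\cdot\vdash\top^-}\qquad
\rl{\wedge^-_R}{\Gamma;\cdot\vdash A^-\quad\Gamma;\cdot\vdash B^-}{\Gamma;\cdot\vdash A^-\wedge^-B^-}
\end{gather*}
\emph{Left focus}
\begin{gather*}
\rl{\mathit{id}^-}{}{\Gamma;[p^-]\vdash\susp{p^-}}\qquad
\rl{\up_L}{\Gamma;A^+\vdash U}{\Gamma;[\up A^+]\vdash U}\\[4pt]
\rl{\imp_L}{\Gamma\vdash[A^+]\quad\Gamma;[B^-]\vdash U}{\Gamma;[A^+\supset B^-]\vdash U}\qquad
\rl{\wedge^-_{Li}}{\Gamma;[A_i^-]\vdash U}{\Gamma;[A_1^-\wedge^-A_2^-]\vdash U}
\end{gather*}
\caption{The focused calculus, with names of hypotheses omitted. We write focused
rules with subscripts ($\vee_L$) and unfocused rules without ($\vee L$).}
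\label{fig:foc}
\end{figure}

Read upward, a \emph{focusing phase} starts at $\mathit{foc}_R$ or
$\mathit{foc}_L$. Each of its branches ends in a leaf, or in $\up_L$ or $\dn_R$.
The last two rules start an \emph{inversion phase}, whose branches end in leaves
or stable sequents. Weakening of $\Gamma$ is admissible and changes no rule of a
derivation, so we use it silently.

\subsection{Erasure and focalization}\label{sec:erasure}

\emph{Erasure} $(-)^\bullet$ deletes shifts, suspensions and polarity marks.
Simmons's focalization theorem \cite[Theorem~4]{simmons} states that a stable
sequent $\Gamma;\cdot\vdash U$ is derivable if $\seq{\Gamma^\bullet}{U^\bullet}$
is. We will not assume it. From now until Section~\ref{sec:optimal} we fix such a
sequent and a $G_3$ derivation $\D$ of its erasure.

\paragraph*{Parameters of the sequent}
Let $m$ be the largest number of atoms and connectives in one of its
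propositions. Let $s$ be the length of its longest run of consecutive shifts. The
sequent is \emph{delay-free} if $s\le1$. Define
\begin{align*}
\omega(A^+\vee B^+)&=\omega(A^+)+\omega(B^+), &
\omega(A^+\wedge^+B^+)&=\omega(A^+)\,\omega(B^+),\\
\omega(A^-\wedge^-B^-)&=\omega(A^-)+\omega(B^-), &
\omega(A^+\supset B^-)&=\omega(A^+)\,\omega(B^-),
\end{align*}
and let $\omega=1$ on atoms, units, $\bot$ and shifted propositions.

The propositions of $\Gamma$ occur on the \emph{left} and $U$ occurs on the
\emph{right}. The antecedent of an implication is on the side opposite to the
implication, and every other immediate subformula is on the side of its parent.
The \emph{width} $w$ is the largest of $1$, the numbers $\omega(A^+)$ for left
occurrences of $\up A^+$, and the numbers $\omega(A^-)$ for right occurrences of
$\dn A^-$.

\paragraph*{Parameters of the derivation}
Let $\D$ have $n$ inferences, of which $\ell$ are leaves and $k$ are $\vee L$.
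Every proposition in $\D$ inherits a polarized \emph{decoration} from the
end-sequent. The decoration of a principal proposition is a run of shifts applied
to a \emph{core} with the same main connective as its erasure. The immediate
subformulas of the core decorate the corresponding propositions in the premises.

An inference is \emph{splitting} in two cases. Every $\vee L$ is splitting. An
inference $\imp R$, $\wedge^-R$ or $\wedge^+L_i$ is splitting if the decoration of
its principal proposition begins with a shift. Let $e$ be the number of splitting
inferences. Since leaves are not splitting,
\begin{equation}\label{eq:en}
\ell+e\le n.
\end{equation}

\subsection{Proof terms and patterns}

We identify focused derivations with their proof terms. Derivations of right
focus, stable and left focus sequents are, respectively,
\begin{align*}
\text{values}\quad V&::= z\mid\kw{thunk}\,M\mid\kw{in}_i\,V\mid\langle\rangle\mid\langle V_1,V_2\rangle,\\
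\text{stable terms}\quad N&::=\kw{ret}\,V\mid x\circ S,\\
\text{spines}\quad S&::=\kw{nil}\mid\kw{pm}\,M\mid V;S\mid\pi_i;S,
\end{align*}
where $M$ derives an inversion sequent.

Derivations in both calculi denote terms of the simply typed $\lambda$-calculus
with products, sums, unit and empty type. We write $|\cdot|$ for this reading.
For $G_3$ it is the usual one. For instance, $\imp L$ gives
$|\D_2|[x\,|\D_1|/y]$ and $\wedge L_i$ gives $|\D_1|[\pi_i\,x/y]$. For focused
derivations, values are introductions, $x\circ S$ applies to $x$ the eliminations
in $S$, and inversion rules are case analyses, projections, abstractions and
pairs. Shifts are ignored. Equality of $\lambda$-terms means $\beta\eta$-equality
with the full $\eta$-laws for sums and the empty type, as in \cite{scherer}.

Following Zeilberger \cite{zeilberger}, we describe the branches of an inversion
phase by \emph{patterns} $\phi$ for positive propositions and \emph{copatterns}
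$\psi$ for negative ones:
\[
\begin{array}{c|ccccc}
A^+ & p^+ & \dn A^- & A_1^+\vee A_2^+ & \top^+ & A_1^+\wedge^+A_2^+\\\hline
\phi & z & x & \kw{in}_i\,\phi_i & \langle\rangle & \langle\phi_1,\phi_2\rangle
\end{array}
\]
\[
\begin{array}{c|cccc}
A^- & p^- & \up A^+ & A^+\supset B^- & A_1^-\wedge^-A_2^-\\\hline
\psi & \kw{nil} & \star & \phi;\psi & \pi_i;\psi_i
\end{array}
\]
There is no pattern for $\bot$ and no copattern for $\top^-$. The variables
$z{:}\susp{p^+}$ and $x{:}A^-$ of a pattern or copattern form a context
$\Delta_\phi$ or $\Delta_\psi$. The \emph{endpoint} of $\psi$ is the occurrence of
$p^-$ or $\up A^+$ at which it stops. Its \emph{outcome} $U_\psi$ is
correspondingly $\susp{p^-}$ or $A^+$. A pattern denotes a $\lambda$-term
$|\phi|$, and $|\psi|(t)$ applies to $t$ the arguments and projections in $\psi$.

\begin{lemma}[Inversion phases]\label{lem:inv}
~
\begin{enumerate}
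\item Given stable terms $N_\phi$ of $\Gamma,\Delta_\phi;\cdot\vdash U$ for all
  patterns $\phi$ of $A^+$, there is a derivation
  $\kw{match}\{\phi\mapsto N_\phi\}$ of $\Gamma;A^+\vdash U$. If
  $|N_\phi|=t[|\phi|/y]$ for all $\phi$, it denotes $t$, where $y$ stands for the
  hypothesis $A^+$.
\item Given stable terms $N_\psi$ of $\Gamma,\Delta_\psi;\cdot\vdash U_\psi$ for
  all copatterns $\psi$ of $A^-$, there is a derivation
  $\kw{comatch}\{\psi\mapsto N_\psi\}$ of $\Gamma;\cdot\vdash A^-$. If
  $|N_\psi|=|\psi|(t)$ for all $\psi$, it denotes $t$.
\end{enumerate}
Each derivation begins with an inversion phase of at most $\omega(A^\pm)$
branches. A branch either continues with one of the given terms or is closed by
$\bot_L$ or $\top^-_R$.
\end{lemma}

\begin{proof}
Generalize to $\Gamma;\Omega\vdash U$, with one pattern for each member of
$\Omega$ and a copattern if $U$ is negative. Proceed by induction on the total
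size of $\Omega$ and $U$. Exactly one rule applies until the sequent is stable.
Inspection of that rule shows that the number of branches is at most the product
of $\omega$ over $\Omega$, times $\omega(U)$ if $U$ is negative. The equation for
$t$ follows at each step from the $\eta$-law of the connective decomposed.
\end{proof}

\section{Evaluation}\label{sec:eval}

\subsection{Explicit shifts}

We first prepare $\D$ in two steps.

\emph{Trimming.} Suppose the hypothesis $y$ created by $\wedge L_i$ or $\imp L$ is
never principal. Then delete that inference, together with the first premise in
the case of $\imp L$. Repeat as long as possible. This does not change $|\D|$ and
does not increase $n$, $\ell$, $e$ or $k$. We assume from now on that $\D$ is
trimmed.

\emph{Inserting shifts.} Replace every proposition by its decoration, so that
hypotheses and goals may have either polarity. At the root, read $\susp{p^\pm}$ as
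$p^\pm$. Immediately below each inference, expose the core of its principal
proposition (both principal propositions, for $\mathit{init}$) with the rules
\begin{gather*}
\rl{\up L}{\seq{\Xi,y{:}A^+}{C}}{\seq{\Xi}{C}}\ (x{:}\up A^+)\qquad
\rl{\dn L}{\seq{\Xi,y{:}A^-}{C}}{\seq{\Xi}{C}}\ (x{:}\dn A^-)\\[4pt]
\rl{\up R}{\seq{\Xi}{A^+}}{\seq{\Xi}{\up A^+}}\qquad
\rl{\dn R}{\seq{\Xi}{A^-}}{\seq{\Xi}{\dn A^-}}
\end{gather*}
Call the result $\E_0$. It has at most $(2s+1)n$ inferences, and $|\E_0|=|\D|$ if
the new rules are read as renamings and identities. By construction:
\begin{quote}
(T)\quad A hypothesis created by a left rule other than $\vee L$ is principal
somewhere above that rule.
\end{quote}
We call $\up L$ and $\dn R$ inferences \emph{entries}, and the proposition under
the shift is the \emph{body}. Hypotheses are left occurrences and goals are right
occurrences, so every body has $\omega\le w$.

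\subsection{The evaluator}

A \emph{head} of type $A^-$ over $\Gamma$ is an unfinished left focusing phase
\[
h=x\circ(E_1;\dots;E_j;\square),
\]
where each $E_i$ is a value or a projection and the hole has $A^-$ in focus.
Filling the hole with a spine $S$ gives a stable term $h[S]$. We write $h\cdot V$
and $h\cdot\pi_i$ for $h$ extended by one step.

Let $\E$ be a subderivation of $\E_0$ that concludes $\seq{\Xi}{C}$. To evaluate
it over a focused context $\Gamma$ we need two things.
\begin{itemize}
\item An \emph{environment} $\rho$. It assigns a head to each negative hypothesis
  of $\Xi$, and a pattern with variables in $\Gamma$ to each positive hypothesis.
\item A \emph{consumer} $G$ with a stable \emph{outcome} $U$. If $C$ is negative,
  $G$ is a copattern of $C$ with variables in $\Gamma$. If $C$ is positive, $G$ is
  a \emph{continuation}: a function that, for every $\Gamma'\supseteq\Gamma$,
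  sends values of $\Gamma'\vdash[C]$ to terms of $\Gamma';\cdot\vdash U$. For
  example, $\kw{ret}$ is a continuation with outcome $C$.
\end{itemize}
Figure~\ref{fig:eval} defines $\ev{\E}\,\rho\,G$ by recursion on $\E$. It needs no
clause for $\bot L$ or $\top^-R$, because no environment or consumer exists in
those cases.

\begin{figure}[ht]
\[
\begin{array}{lll}
\text{Last rule} & \text{Shape of the input} & \ev{\E}\,\rho\,G\\\hline
\mathit{init}\text{ at }p^+ & \rho(x)=z & G(z)\\
\mathit{init}\text{ at }p^- & G=\kw{nil} & \rho(x)[\kw{nil}]\\[3pt]
\top^+R & & G(\langle\rangle)\\
\vee R_i & & \ev{\E_1}\,\rho\,(V\mapsto G(\kw{in}_i\,V))\\
\wedge^+R & & \ev{\E_1}\,\rho\,(V\mapsto\ev{\E_2}\,\rho\,(V'\mapsto G(\langle V,V'\rangle)))\\
\dn R & & G(\kw{thunk}\ \kw{comatch}\{\psi\mapsto\ev{\E_1}\,\rho\,\psi\})\\[3pt]
\imp R & G=\phi;\psi & \ev{\E_1}\,\rho[y\mapsto\phi]\,\psi\\
\wedge^-R & G=\pi_i;\psi & \ev{\E_i}\,\rho\,\psi\\
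\up R & G=\star & \ev{\E_1}\,\rho\ \kw{ret}\\[3pt]
\vee L & \rho(x)=\kw{in}_i\,\phi & \ev{\E_i}\,\rho[y\mapsto\phi]\,G\\
\wedge^+L_i & \rho(x)=\langle\phi_1,\phi_2\rangle & \ev{\E_1}\,\rho[y\mapsto\phi_i]\,G\\
\dn L & \rho(x)=x' & \ev{\E_1}\,\rho[y\mapsto x'\circ\square]\,G\\[3pt]
\imp L & & \ev{\E_1}\,\rho\,(V\mapsto\ev{\E_2}\,\rho[y\mapsto\rho(x)\cdot V]\,G)\\
\wedge^-L_i & & \ev{\E_1}\,\rho[y\mapsto\rho(x)\cdot\pi_i]\,G\\
\up L & & \rho(x)[\kw{pm}\ \kw{match}\{\phi\mapsto\ev{\E_1}\,\rho[y\mapsto\phi]\,G\}]
\end{array}
\]
\caption{Evaluation. The premises of the last rule are derived by $\E_1$ and
$\E_2$. Its principal hypothesis is $x$ and its new hypothesis is $y$.}
\label{fig:eval}
\end{figure}

At the root, let $\rho_0$ send each $x{:}A^-$ to $x\circ\square$ and each
$z{:}\susp{p^+}$ to $z$. Let $G_0$ be $\kw{ret}$ if $U$ is positive and $\kw{nil}$
otherwise. The focalization of $\D$ is
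\[
N_0=\ev{\E_0}\,\rho_0\,G_0 .
\]

\begin{theorem}[Evaluation]\label{thm:eval}
$N_0$ is a derivation of $\Gamma;\cdot\vdash U$, and $|N_0|=|\D|$.
\end{theorem}

\begin{proof}
Induction on $\E$ shows that $\ev{\E}\,\rho\,G$ derives $\Gamma;\cdot\vdash U$
whenever $\rho$ and $G$ are over $\Gamma$ and $G$ has outcome $U$. For entries,
apply the induction hypothesis over $\Gamma,\Delta_\phi$ or $\Gamma,\Delta_\psi$
and use Lemma~\ref{lem:inv}. For $\imp L$ and $\wedge^+R$, the induction
hypothesis for $\E_2$ over each $\Gamma'\supseteq\Gamma$ shows that the function
passed to $\E_1$ is a continuation with outcome $U$. The other clauses are well
typed by the definitions.

For the equation, read $\rho$ as a substitution of $\lambda$-terms and write
$t\rho$ for its action. Let $c(-)$ be a $\lambda$-term with a distinguished
variable. It \emph{represents} a continuation $G$ if $|G(V)|=c(|V|)$ for all $V$,
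and it represents a copattern $\psi$ if $c(-)=|\psi|(-)$. We show by induction
that if $c$ represents $G$, then
\[
\bigl|\ev{\E}\,\rho\,G\bigr|=c(|\E|\rho).
\]
\begin{description}
\item[Case $\up L$.] The branch for $\phi$ denotes $c(|\E_1|\rho)[|\phi|/y]$. By
  Lemma~\ref{lem:inv}(1), the result denotes $c(|\E_1|\rho)[|\rho(x)|/y]$, which is
  $c(|\E|\rho)$.
\item[Case $\dn R$.] The branch for $\psi$ denotes $|\psi|(|\E_1|\rho)$. By
  Lemma~\ref{lem:inv}(2), the thunk denotes $|\E_1|\rho$. Now apply $G$.
\item[Case $\imp L$.] By the induction hypothesis for $\E_2$, the new continuation
  is represented by $u\mapsto c(|\E_2|\rho[|\rho(x)|\,u/y])$. Apply the induction
  hypothesis for $\E_1$.
\item[Case $\wedge^+R$.] In the same way, the new continuation is represented by
  $u\mapsto c(\langle u,|\E_2|\rho\rangle)$.
\item[Case $\vee R_i$.] The new continuation is represented by
  $u\mapsto c(\kw{in}_i\,u)$.
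\item[Cases $\vee L$, $\wedge^+L_i$, $\imp R$, $\wedge^-R$.] Use the induction
  hypothesis and one $\beta$-step.
\end{description}
In the remaining cases the two sides coincide, directly or by the induction
hypothesis. At the root, $\rho_0$ and $c$ are identities.
\end{proof}

\section{Depth and size}\label{sec:size}

\subsection{Depth}

\begin{theorem}[Depth]\label{thm:depth}
Every branch of $N_0$ has at most $sn+1$ focusing phases.
\end{theorem}

\begin{proof}
Let $d(\cdot)$ be the largest number of $\up_L$ and $\dn_R$ rules on a branch. For
a head, take the maximum over its values. Let $\varepsilon(\E)$ count the entries
of $\E$. Let $c,b\ge0$, and suppose that all heads in $\rho$ have depth at most
$b$. Suppose also that $G$ is a copattern or satisfies
$d(G(V))\le c+\max(b,d(V))$ for all $V$. We claim that
\[
d(\ev{\E}\,\rho\,G)\le\varepsilon(\E)+c+b .
\]
The proof is by induction on $\E$.
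\begin{description}
\item[Case $\up L$.] The depth is at most $\max(b,\,1+\varepsilon(\E_1)+c+b)$.
\item[Case $\dn R$.] The induction hypothesis with $c=0$ bounds the depth of the
  thunk by $1+\varepsilon(\E_1)+b$. Applying $G$ adds at most $c$.
\item[Cases $\imp L$, $\wedge^+R$.] For each $V$, apply the induction hypothesis to
  $\E_2$ with $\max(b,d(V))$ in place of $b$. It shows that the continuation passed
  to $\E_1$ meets our assumption with $c+\varepsilon(\E_2)$ in place of $c$. Now
  apply the induction hypothesis to $\E_1$.
\end{description}
The leaves are immediate, and the other rules preserve the assumptions. Taking
$c=b=0$ gives $d(N_0)\le\varepsilon(\E_0)$.

At most $s$ entries are inserted below each inference of $\D$. This is clear
except for $\mathit{init}$, which has a run of shifts on each side. There the
shift next to the atom is an entry on only one side, so the total is at most
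$\lceil s/2\rceil+\lfloor s/2\rfloor$. Thus $d(N_0)\le sn$. On any branch, each
focusing phase except possibly the last ends in $\up_L$ or $\dn_R$.
\end{proof}

\subsection{Leaves}

Call a $\vee L$ inference of $\E_0$ \emph{direct} if its principal hypothesis is
created by a $\up L$ immediately below it. In this subsection we treat the two as
a single inference. Give each inference a factor:
\[
\begin{array}{l|l}
\imp L,\ \wedge^+R,\ \wedge^-R & 2\\
\text{a direct }\vee L\text{ with its entry} & 2\,\omega(\text{body})\\
\text{any other }\vee L & 4\\
\text{any other entry} & \omega(\text{body})\\
\text{all remaining inferences} & 1
\end{array}
\]
Let $B(\E)$ be the product of the factors in $\E$, and write $B_i$ for $B(\E_i)$.
Let $\Use(\E)$ be the set of hypotheses in the conclusion of $\E$ that are
principal somewhere in $\E$.

\begin{lemma}\label{lem:use}
$\Use(\E)$ has at most $B(\E)$ elements.
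\end{lemma}

\begin{proof}
By induction on $\E$. A leaf uses at most one hypothesis. By (T), a left rule
other than $\vee L$ removes $y$ from the set and adds at most $x$. So a
one-premise rule does not increase the count, and $\imp L$ and $\wedge^\pm R$ give
at most $B_1+B_2\le2B_1B_2$. A $\vee L$ gives at most $B_1+B_2+1\le3B_1B_2$, and its
factor is at least $4$.
\end{proof}

Write $L(\cdot)$ for the number of leaves of a focused derivation. For a head,
sum over its values, so that $L(h[S])=L(h)+L(S)$. Given $\rho$, the \emph{weight}
of a hypothesis is
\[
a_x=1+L(\rho(x))\ \text{ if $x$ is negative},\qquad a_x=1\ \text{ if $x$ is positive}.
\]
For $\alpha\ge0$ and $\gamma\ge1$, a continuation $G$ is
\emph{$(\alpha,\gamma)$-bounded} if $L(G(V))\le\alpha+\gamma L(V)$ for all $V$.
Every copattern counts as $(\alpha,\gamma)$-bounded.

The next lemma is the main estimate. Its correction term $\delta$ pays for the
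copy of a head that is emitted at $\up L$.

\begin{lemma}[Counting]\label{lem:count}
Let $a\ge1$ be at least every weight in $\rho$, and let $G$ be
$(\alpha,\gamma)$-bounded. Put
\[
T=\alpha+\gamma a,\qquad \delta=\sum_{v\in\Use(\E)}(a-a_v).
\]
Then $L(\ev{\E}\,\rho\,G)+\delta\le B(\E)\,T$.
\end{lemma}

\begin{proof}
By induction on $\E$. Write $L$ for $L(\ev{\E}\,\rho\,G)$. Unless we say
otherwise, $\delta_i$ is the correction term of $\E_i$ for the same $a$; a new
positive hypothesis has weight $1$. Lemma~\ref{lem:use} gives
\begin{equation}\label{eq:slack}
\delta_i\le B_i(a-1)\le B_ia-1\le B_iT-1 .
\end{equation}
\begin{description}
\item[Leaves.] For $\mathit{init}$ at $p^+$ we have
  $L+\delta\le\alpha+\gamma+(a-1)\le T$. For $\mathit{init}$ at $p^-$ we have
  $L+\delta=a_x+(a-a_x)\le T$. For $\top^+R$ we have $\delta=0$ and
  $L\le\alpha+\gamma\le T$.

\item[Cases $\vee R_i$, $\imp R$, $\up R$.] The new consumer is
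  $(\alpha,\gamma)$-bounded and $\delta\le\delta_1$.

\item[Cases $\wedge^\pm L_i$, $\dn L$.] Here $a_y=a_x$, and $y\in\Use(\E_1)$ by
  (T). Again $\delta\le\delta_1$.

\item[Case $\wedge^-R$.] Let $\E_i$ be the premise selected and $\E_j$ the other.
  Then
  \[
  L+\delta\le B_iT+\delta_j\le(B_1+B_2)T\le2B_1B_2T .
  \]

\item[Case $\vee L$, not direct.] The same estimate holds with an extra term
  $a-1$ for $x$. So $L+\delta\le(B_1+B_2+1)T\le4B_1B_2T$.

\item[Case $\dn R$.] Let $\omega$ be the value for the body. Apply the induction
  hypothesis with $(\alpha,\gamma)=(0,1)$. Each branch of the inversion phase
  contributes at most $B_1a-\delta_1$ leaves. By \eqref{eq:slack} this also holds
  for closed branches, which contribute one. Hence
  \[
  L\le\alpha+\gamma\,\omega\,(B_1a-\delta_1)\le\omega B_1T-\delta_1,
  \]
  and $\delta=\delta_1$.

\item[Case $\up L$.] Each branch contributes at most $B_1T-\delta_1$ leaves,
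  whether open or closed. The head contributes $a_x-1$. So
  \[
  L\le(a_x-1)+\omega B_1T-\delta_1 .
  \]
  By (T), $\delta_1$ contains the term $a-1$ for $y$. In $\delta$ that term
  disappears and at most $a-a_x$ is added. Thus $\delta\le\delta_1-(a_x-1)$, and
  $L+\delta\le\omega B_1T$.

\item[Case $\vee L$, direct.] Let the principal hypothesis of the pair be
  $x{:}\up(A_1^+\vee A_2^+)$, and let $\omega=\omega(A_1^+)+\omega(A_2^+)$. At most
  $\omega(A_i^+)$ branches take side $i$, and each contributes at most
  $B_iT-\delta_i$ leaves. Also $\delta\le(a-a_x)+\delta_1+\delta_2$. Therefore
  \[
  L+\delta\le(a-1)+\omega(A_1^+)B_1T+\omega(A_2^+)B_2T\le2\omega B_1B_2T .
  \]

\item[Cases $\imp L$, $\wedge^+R$.] Let $K$ be the continuation passed to $\E_1$.
  We first show that
  \begin{equation}\label{eq:cont}
  L(K(V))\le B_2\,(T+\gamma L(V))-\delta_2 .
  \end{equation}
  For $\wedge^+R$, the inner continuation is
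  $(\alpha+\gamma L(V),\gamma)$-bounded, so \eqref{eq:cont} is the induction
  hypothesis for $\E_2$.

  For $\imp L$, define $\delta_2$ by giving $y$ the weight $a_x$. It still
  satisfies \eqref{eq:slack}. The actual weight of $y$ in the call to $\E_2$ is
  $a_x+L(V)$. Apply the induction hypothesis with $a+L(V)$ in place of $a$. The
  resulting correction term is at least $\delta_2$, which gives \eqref{eq:cont}.

  In both cases $K$ is $(B_2T-\delta_2,\,B_2\gamma)$-bounded, and the first
  component is nonnegative by \eqref{eq:slack}. The induction hypothesis for
  $\E_1$ gives
  \[
  L+\delta_1\le B_1(B_2T-\delta_2+B_2\gamma a)\le2B_1B_2T-\delta_2 .
  \]
  Finally $\delta\le\delta_1+\delta_2$. For $\imp L$ this uses
  $y\in\Use(\E_2)$, whose term in $\delta_2$ covers the term for $x$.\qedhere
\end{description}
\end{proof}

\begin{theorem}[Leaves]\label{thm:leaves}
$L(N_0)\le B(\E_0)\le2^{\ell-1}w^e$.
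\end{theorem}

\begin{proof}
The first inequality is Lemma~\ref{lem:count} with $a=1$, $\alpha=0$ and
$\gamma=1$. For the second, take a factor $2$ from each of the $\ell-1$
two-premise inferences. Two kinds of factor greater than $1$ remain.

The first is $\omega(\text{body})\le w$ for an entry. If it exceeds $1$, the body
is a core with main connective $\vee$, $\wedge^+$, $\supset$ or $\wedge^-$. The
entry is then immediately below a splitting inference.

The second is a factor $2$ for each $\vee L$ that is not direct. Its disjunction
lies in the body of some entry, with no shift in between. That body has
$\omega\ge2$, so $2\le w$.

Each splitting inference accounts for at most one of these factors.
\end{proof}

\section{Sharing}\label{sec:sharing}

A \emph{shared derivation} is a finite list of focused sequents, called
\emph{lines}. Each line follows from earlier lines by a rule of
Figure~\ref{fig:foc}, or from one earlier line by adding hypotheses to $\Gamma$.
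It \emph{unfolds} to an ordinary derivation of its last line, by copying lines
that are used repeatedly and eliminating weakening. With sharing, the width drops
out of the bound.

\begin{theorem}[Sharing]\label{thm:sharing}
$N_0$ is the unfolding of a shared derivation with $O((s+1)\,n\,m^2\,2^k)$ lines.
\end{theorem}

\begin{proof}
We choose names so that $N_0$ has few distinct subterms.

\emph{Addresses.} An \emph{address} is a pair $(r,o)$, where $r$ is an entry of
$\E_0$ and $o$ is an occurrence in its body. If the inversion phase for $r$ binds
a variable at $o$, we name that variable $(r,o)$. Apart from atoms at the root,
each positive hypothesis and each negative goal of $\E_0$ descends from the body
of one entry. It therefore has an address that depends only on $\E_0$. Its pattern
or copattern is always the part at $o$ of the one chosen at $r$. Let $\Q$ be the
set of addresses of the principal hypotheses of $\vee L$ inferences. It has at
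most $k$ elements.

\emph{Histories.} A \emph{call} is an evaluation of some $\ev{\E}\,\rho\,G$ during
the computation of $N_0$. Its \emph{node} is the last inference of $\E$. Each call
after the first is launched by another call, directly or by applying a
continuation. The chain of calls leading to it is its \emph{history}.
Figure~\ref{fig:eval} shows two facts.
\begin{itemize}
\item[(a)] The node of a launched call is either a premise of the current node, or
  the second premise of a $\imp L$ or $\wedge^+R$ whose first premise contains the
  current node. Hence nodes strictly increase along a history, in the preorder of
  $\E_0$ that lists first premises before second premises.
\item[(b)] After a call with a negative goal, a history never leaves the
  subderivation of that call. Indeed, such a call is given no continuation.
\end{itemize}
By (a), each entry chooses at most one pattern or copattern in a history. So our
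names are fresh when they are introduced, and they capture no variable of a
stored value. Moreover, every call is \emph{compatible} with some
$\sigma:\Q\to\{1,2\}$. This means that the patterns and copatterns chosen in its
history take direction $\sigma(q)$ at each $q\in\Q$ that they pass through.

Say that two patterns or copatterns with the same address \emph{agree} if they
take the same direction at each address in $\Q$ that both pass through. Two
environments agree if their heads are identical and their patterns agree.

\emph{Claim 1. Let $\rho$ and $\rho'$ agree. Let $G$ and $G'$ be equal as
functions, or be agreeing copatterns with the same endpoint. Then
$\ev{\E}\,\rho\,G=\ev{\E}\,\rho'\,G'$.}

This is an induction on $\E$. At $\vee L$, both patterns pass through the same
address in $\Q$, so they select the same premise. At $\wedge^-R$, the endpoint
selects the premise. At $\dn L$ and at $\mathit{init}$ for $p^+$, the address
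determines the variable. At entries, both sides range over the same patterns or
copatterns. At $\imp L$ and $\wedge^+R$, the induction hypothesis for $\E_2$ shows
that the two new continuations are equal. The other clauses preserve the
assumptions.

Every consumer is built by the clauses for $\vee R_i$, $\wedge^+R$ and $\imp L$ on
top of a \emph{base}, which is $\kw{ret}$ or a copattern.

\emph{Claim 2. Let two calls have the same node and be compatible with the same
$\sigma$. Then their environments agree. Their consumers are built by the same
clauses from agreeing environments and identical values, on top of $\kw{ret}$ or
of agreeing copatterns.}

Follow the two histories from the root. We show that they visit the same nodes
and satisfy the claim at every step. There is a choice of next node in only three
cases. At $\vee L$, it is determined by $\sigma$. At $\wedge^-R$, the history stays
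in the selected premise by (b), so the final node determines the choice. At
$\dn R$, the history either enters the premise and stays there by (b), or applies
the continuation and never enters the premise by (a). Again the final node
determines the choice.

The patterns and copatterns chosen at entries agree, since both follow $\sigma$.
A value first passed to a continuation is $\langle\rangle$, a variable determined
by its address, or a thunk. The two thunks are identical by Claim~1. Thus all
values stored in heads and continuations are identical, and Claim~2 follows.

\emph{Counting.} If the two bases in Claim~2 are $\kw{ret}$ or have the same
endpoint, repeated use of Claim~1 shows that the calls return the same term. They
also have the same outcome. So the result of a call is determined by its node,
$\sigma$, and at most $m$ possibilities for the endpoint. There are at most
$R=(2s+1)\,n\,m\,2^k$ such combinations.

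Every stable subterm of $N_0$ is the result of a call, and its focusing phase has
$O(m)$ rules. Any other subterm lies in the inversion phase made by a call at an
entry $r$, and its first rule decomposes some occurrence $o$. Choose $\sigma$
compatible both with the call and with the directions taken in this phase before
$o$. This is possible because $r$ made no earlier choice in the history. The rest
of the phase is determined by $(r,o)$. By the two claims, the terms on its open
branches are determined by $r$, $o$, $\sigma$ and the endpoint of the base. Hence
$N_0$ has $O(mR)$ distinct subterms, where a subterm is counted together with all
of its sequent except $\Gamma$.

Give each such subterm one line, whose context is its set of free variables. This
line follows from the lines of its immediate subterms by at most two weakenings
and one rule. A last weakening restores the original $\Gamma$.
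\end{proof}

\section{Focalization}\label{sec:foc}

\subsection{Proof of focalization}

\begin{theorem}[Focalization]\label{thm:main}
Let $\Gamma;\cdot\vdash U$ be a stable sequent and $\D$ a $G_3$ derivation of its
erasure, with parameters as in Section~\ref{sec:erasure}. There is a focused
derivation $N$ of $\Gamma;\cdot\vdash U$ such that
\begin{enumerate}
\item $|N|$ and $|\D|$ are $\beta\eta$-equal;
\item every branch of $N$ has at most $sn+1$ focusing phases;
\item $N$ has at most $2^{\ell-1}w^e$ leaves, and at most $w^{n-1}$ if $w\ge2$; and
\item $N$ is the unfolding of a shared derivation with $O((s+1)\,n\,m^2\,2^k)$
  lines.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $N=N_0$ and apply Theorems~\ref{thm:eval}--\ref{thm:sharing}. Trimming can
only lower the bounds. If $w\ge2$, then \eqref{eq:en} gives
$2^{\ell-1}w^e\le w^{\ell-1+e}\le w^{n-1}$.
\end{proof}

\subsection{Optimality}\label{sec:optimal}

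\begin{theorem}[Lower bound for trees]\label{thm:lowtree}
Let $w\ge1$.
\begin{enumerate}
\item For all $\ell\ge1$ and $e\ge0$, there is a delay-free stable sequent of
  width at most $w$ with the following properties. Its erasure has a derivation
  with $\ell$ leaves and $e$ splitting inferences. Its only focused derivation has
  $2^{\ell-1}w^e$ leaves.
\item For all $n\ge1$, there is a stable sequent of width at most $w$ with
  $s\le2$ and the following properties. Its erasure has a derivation with $n$
  inferences. Its only focused derivation has $w^{n-1}$ leaves, and $n$ focusing
  phases on every branch.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $W$ be a disjunction of $w$ copies of $\top^+$.

(1) Let $b=\ell-1$, take negative atoms $p_0,\dots,p_b$, and define
\begin{align*}
A_b&=p_b, & A_j&=p_j\wedge^-(\dn p_j\supset A_{j+1})\quad(j<b),\\
C_0&=\bot\vee\dn p_b, & C_{j+1}&=\bot\vee\dn(W\supset\up C_j).
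\end{align*}
The sequent is $A_0;\cdot\vdash C_e$. In $G_3$, apply $\vee R_2$ and $\imp R$ a
total of $e$ times each, and then $\vee R_2$ once more. For each $j<b$, apply
$\wedge L_1$, $\wedge L_2$ and $\imp L$, closing the first premise with
$\mathit{init}$. Finish with $\mathit{init}$. There are $b+1$ leaves, and the
splitting inferences are the $e$ uses of $\imp R$.

Since $A_0$ contains no $\up$, a left focus cannot succeed while the succedent is
positive. A focused derivation is therefore forced to produce $w^e$ copies of
$A_0;\cdot\vdash\susp{p_b}$. The only way to derive $A_0;\cdot\vdash\susp{p_j}$ is
to focus on $A_0$, prove $p_0,\dots,p_{j-1}$, and end with $\mathit{id}^-$. Its
number of leaves satisfies $L_j=1+L_0+\dots+L_{j-1}$, so $L_j=2^j$.

(2) Let $C_0=\top^+$ and $C_{j+1}=\dn(W\supset\up C_j)$. The erasure of
$\cdot;\cdot\vdash C_{n-1}$ follows by $n-1$ uses of $\imp R$ and one of $\top R$.
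In the focused derivation $\Gamma$ stays empty, so every step is forced. Each of
the first $n-1$ focusing phases on a branch is followed by a split into $w$
branches.
\end{proof}

These examples use a fixed polarization, and they collapse under sharing. The next
lower bound survives both sharing and a free choice of polarities for the atoms.
For $k\ge1$, take atoms $p_i,q_i$ ($1\le i\le k$), $g_0,\dots,g_k$ and
$f_2,\dots,f_{k+1}$. Write $f_1$ for $g_k$ and $W_i$ for $p_i\vee q_i$. Let
$\Theta_k$ consist of $f_{k+1}$ and, for $1\le i\le k$,
\[
X_i=(W_i\supset g_i)\supset g_{i-1},\qquad Y_i=W_i\supset(f_{i+1}\supset f_i).
\]

\begin{theorem}[Lower bound with sharing]\label{thm:lowdag}
The sequent $\seq{\Theta_k}{g_0}$ has a $G_3$ derivation with $11k+1$ inferences,
of which $k$ are $\vee L$. Every shared derivation of a delay-free stable sequent
that erases to it has at least $2^k$ lines.
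\end{theorem}

\begin{proof}
For $i=1,\dots,k$, apply $\imp L$ to $X_i$. Close the second premise with
$\mathit{init}$ and continue with $\imp R$ in the first. After $3k$ inferences the
goal is $g_k$ and all the $W_i$ are hypotheses. For $i=k,\dots,1$, obtain $f_i$
from $Y_i$. This takes two uses of $\imp L$, one $\mathit{init}$, and the
five-inference derivation of $W_i$ from $W_i$. Finish with $\mathit{init}$.

Now take a shared derivation, and discard the lines on which its last line does
not depend. We identify propositions with their erasures. All lines are
classically valid, by induction on the list. As there are no consecutive shifts,
every context $\Gamma$ consists of members of $\Theta_k$ and atoms. Choose
$c_i\in\{p_i,q_i\}$ for each $i$. We will find a line whose context contains all
the $c_i$ and no other $p_i$ or $q_i$. Different choices then give different
lines.

Consider the Kripke model with worlds $0<1<\dots<k$. World $j$ forces $f_{k+1}$,
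the $c_i$ with $i\le j$, the $g_i$ with $i<j$, and no other atom. Every $X_i$
holds everywhere: worlds $j\ge i$ force $g_{i-1}$, and at worlds $j<i$ the
implication $W_i\supset g_i$ fails because of world $i$. Every $Y_i$ with $i<k$
holds everywhere, since $f_{i+1}$ holds nowhere.

Call a line \emph{refuted} if some world forces all its antecedents, except
possibly the hypothesis $Y_k$ in $\Gamma$, and does not force its succedent. The
last line is refuted at world $0$. Consider any rule other than $\mathit{foc}_L$
on $Y_k$, including weakening. By the usual soundness argument, if its conclusion
is refuted then so is one of its premises. In particular no leaf is refuted. So
there is a path of refuted lines from the last line to a line obtained by
$\mathit{foc}_L$ on $Y_k$.

That focusing phase must derive $[W_k]$ from part of the context. The valuation
that falsifies only $p_k$ and $q_k$ satisfies $\Theta_k$, so the context contains
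$p_k$ or $q_k$. Such an atom can enter the context only in the inversion phase for
$W_k\supset g_k$. Our path therefore passes through that phase and reaches a
stable line with succedent $g_k$. Let $\Gamma'$ be its context. Since the line is
refuted, the atoms in $\Gamma'$ are among $c_1,\dots,c_k$, $g_0,\dots,g_{k-1}$ and
$f_{k+1}$.

Suppose $c_i\notin\Gamma'$. Make true exactly the $c_j$ with $j\ne i$, the $g_j$
with $j<k$, and the $f_j$ with $j>i$. Each $X_j$ is true because $g_{j-1}$ is. Each
$Y_j$ is true as well: $f_j$ is true if $j>i$, $W_j$ is false if $j=i$, and
$f_{j+1}$ is false if $j<i$. Thus $\Gamma'$ is true and $g_k=f_1$ is false, which
contradicts validity. So $\Gamma'$ contains every $c_i$.
\end{proof}

\subsection{Corollaries of focalization}

\begin{corollary}
The derivation in Theorem~\ref{thm:main} has at most
$(m+1)(sn+1)\,2^{\ell-1}w^e$ inferences. Its shared form has size polynomial in
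$n$ and $m$ when $k=O(\log n)$. For any fixed, sufficiently large bound on $m$,
the worst-case size of a smallest focused derivation is $2^{\Theta(n)}$, with or
without sharing.
\end{corollary}

\begin{proof}
On one branch, a focusing phase and the inversion phase after it decompose a
single proposition, so together they use at most $m+1$ rules. Multiply by the
bounds in parts (2) and (3). The second claim is part (4), since $s\le m$. The
last follows from the first claim and Theorem~\ref{thm:lowdag}, because a bound on
$m$ bounds $s$ and $w$.
\end{proof}

The bounds also hold with quantifiers. Add a positive $\exists\xi.A^+$ and a
negative $\forall\xi.A^-$, and let the predicate symbol determine the polarity of
an atom. Give $G_3$ the usual four rules, with pairwise distinct eigenvariables.
In the focused calculus, $\exists_R$ and $\forall_L$ instantiate the quantifier
and keep the focus. The rules $\exists_L$ and $\forall_R$ are inversion rules that
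introduce a fresh parameter. A quantifier does not change $\omega$, and $m$ does
not count first-order terms. An inference $\exists L$ or $\forall R$ is splitting
if its decoration begins with a shift.

\begin{corollary}
In first-order intuitionistic logic there is a focused derivation satisfying parts
(2), (3) and (4) of Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
When trimming, also delete each $\forall L$ or $\exists L$ whose new hypothesis is
never principal. For $\exists L$, replace the eigenvariable by a fixed variable
that is not an eigenvariable. This secures (T). It may change the proof denoted,
which is why we omit part (1).

Add patterns $\langle\zeta,\phi\rangle$ and copatterns $\zeta;\psi$, where $\zeta$
is a parameter. Let $\rho$ also substitute parameters for eigenvariables, and read
all propositions under this substitution. With $\tau$ the witness and $\xi$ the
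eigenvariable, the new clauses are
\[
\begin{array}{lll}
\exists R & & \ev{\E_1}\,\rho\,(V\mapsto G(\langle\tau\rho,V\rangle))\\
\forall L & & \ev{\E_1}\,\rho[y\mapsto\rho(x)\cdot\tau\rho]\,G\\
\exists L & \rho(x)=\langle\zeta,\phi\rangle & \ev{\E_1}\,\rho[\xi\mapsto\zeta,\,y\mapsto\phi]\,G\\
\forall R & G=\zeta;\psi & \ev{\E_1}\,\rho[\xi\mapsto\zeta]\,\psi .
\end{array}
\]
They are well typed, and first-order terms contribute no leaves and no depth. In
Section~\ref{sec:size} they are therefore handled by the cases for $\vee R_i$,
$\wedge^-L_i$, $\wedge^+L_i$ and $\imp R$, respectively.

In Section~\ref{sec:sharing}, name parameters by their addresses too. The
parameter assigned to an eigenvariable then depends only on $\E_0$. So do all
witnesses and the types of all named variables, and both claims hold as before. A
parameter is fresh for the context in which it is introduced, and it stays fresh
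when that context is cut down to the free variables.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For every polarization, a cut-free derivation can be focalized without changing
the proof it denotes and within the optimal worst-case number of leaves. Sharing
removes the cost of copied focusing phases and of uninspected branches. What
remains, up to a polynomial, is an unavoidable factor of $2$ for each use of
$\vee L$.

We have not optimized that polynomial. For width $1$, our bound is exact in the
number of leaves of $\D$, but we do not know the exact growth rate in $n$ alone.
The upper bounds assume that $\D$ is a tree, and the proofs have not been
mechanized.

\subsection{Comparison to existing focalization proofs}

Focusing is due to Andreoli \cite{andreoli}, and Liang and Miller's LJF
\cite{liangmiller} is its standard intuitionistic form. Chaudhuri
\cite{chaudhuri} derived focalization from cut and identity for the focused
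calculus. Simmons \cite{simmons} made that argument structural and stated it for
all polarizations through erasure. We use his calculus and his formulation of the
problem, and Theorem~\ref{thm:main} contains his focalization theorem. Our
patterns and copatterns follow Zeilberger \cite{zeilberger}.

It is known that every term with sums has a $\beta\eta$-equal focused form. See
Scherer and R\'emy \cite{schererremy}, and Scherer \cite{scherer} for the empty
type. Part (1) of Theorem~\ref{thm:main} is therefore not new on its own. The new
point is that it holds together with the optimal bounds. Abel and Sattler
\cite{abelsattler} compute focused normal forms of polarized terms by evaluation,
and the use of continuations for sums goes back to Danvy \cite{danvy} and Filinski
\cite{filinski}. Our evaluator adapts these ideas to cut-free sequent
derivations. Our contribution is its quantitative analysis and the matching lower
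bounds.

It is also well known that the polarity of atoms can change the size of a focused
derivation exponentially. The Fibonacci clauses are the usual example
\cite{cpp,liangmiller}, and the propositions $A_j$ in Theorem~\ref{thm:lowtree}
use the same duplication. In the Fibonacci example, either sharing or positive
atoms remove the blow-up. Theorem~\ref{thm:lowdag} shows that neither is enough in
general. Benedikt, Pradic and Wernhard \cite{bpw} give an exponential-time
translation into their own focused variant of a classical first-order calculus.
We know of no earlier sharp bound for intuitionistic focalization, with or without
sharing.

\end{document}
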